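\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{braket}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exponential classicality of astrophysically sourced photonic signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stimulated emission in the solar corona has been proposed as a source of
N-identical photons states that reach the Earth without decoherence. We
determine how well any measurement can distinguish such light from a
classical field. For independent, phase-invariant emission events in a lossy
linear medium, we prove that the trace distance of the observed field from a
mixture of coherent states is exponentially small in $K$, essentially the
mode occupation divided by the collection efficiency for one event. The
prefactor is linear in the numbers of modes and of events. Each event may
produce a Fock state or an entangled state, and no thermal background is
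needed. Earlier estimates fall only as powers, and we show that the
exponential order is optimal. For the 530.3 nm line on a $1\,{\rm m}^2$
detector we estimate nearly $10^5$ identical pairs per second, about 500 times
the earlier figure. Yet within this model all the light collected in
$10^{10}$ years lies within $\exp(-10^{10})$ of a classical state.
\end{abstract}

\maketitle

\section{Introduction}

Photons in suitable bands can cross interstellar space with their quantum
state intact \cite{Berera}. Building on this, Berera, Calder\'on-Figueroa,
Chen and Kephart \cite{BCCK} proposed that stimulated emission in stellar
atmospheres supplies N-identical photons states, in which $N$ photons share
one mode. They estimated that a $1\,{\rm m}^2$ detector near the Earth would
receive about 146 two-photon states per second in the 530.3 nm coronal line
and about 3 in the 19.664 nm line. They suggested interference and counting
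experiments to separate this signal from a classical one. Related searches
are discussed in \cite{Dravins,Kaiser}.

A detector receives these states superposed on the light of all other
emission events, so what can be observed is decided by the state $\rho$ of the
whole collected field. We call a state classical if it is a mixture of
coherent states \cite{Glauber}, and we study the nonclassical distance
\cite{Hillery}
\begin{equation}
\Delta(\rho)=\inf_{\rho_{\rm cl}\ {\rm classical}}
\tfrac12\|\rho-\rho_{\rm cl}\|_1 .
\end{equation}
It is convex in $\rho$, is at most 1, and limits every measurement at once.

Several results suggest that $\Delta$ is small. By the quantum central limit
theorem \cite{CH}, $n$ superposed copies of a state approach a Gaussian state.
For a fixed number of modes the optimal rate is $n^{-1/2}$ in general, and it
is $n^{-1}$ for single photons \cite{Becker,Beigi}. The correlation functions
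of independent atoms likewise differ from thermal ones at order $1/n$
\cite{Bojer}. For $J$ single photons in a network whose largest transmission
is $\mu$, comparison with thermal light gives $\Delta\le J\mu^2$ \cite{GRS}.
Most recently, Bao et al.\ \cite{Bao} combined the central limit theorem with
a general suppression of nonclassical effects by powers of the detector
coupling. Enough thermal noise makes any state exactly classical \cite{Lee},
but it must match the combined transmission of all the sources.

Power laws leave room for a small effect to accumulate over many modes. For
one second of coronal light, for instance, $J\mu^2\gtrsim10^{20}$. Moreover,
large ensembles of independent emitters can be detectably nonclassical
\cite{Lachman}.

In this paper we replace the power laws by an exponential. Suppose that $J$
independent events illuminate $M$ modes, that every mode holds at least
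$\bar n$ photons on average, and that a photon from any one event is collected
with probability at most $\eta$. For a faint line such as those of
\cite{BCCK}, our result reads
\begin{equation}\label{simple}
\Delta\le5000\,MJ\exp\left(-\frac{\bar n}{50000\,\eta}\right).
\end{equation}
The general form, Eq.~\eqref{main}, allows any nonzero loss and any
phase-invariant emitted states whose photon number has a finite second moment.
The improvement is possible because the classical state we construct is not
Gaussian. We first set up the model and derive the bound, for single photons
and then for general states. We then estimate the solar rates, discuss
propagation, and show that the exponential order cannot be improved.

\section{Mechanism of emission and propagation}

Let $b_1,\dots,b_M$ be the spatial, temporal and polarization modes collected
during the whole observation. A trace-class operator $X$ is determined by its
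normally ordered characteristic function
$\chi_X(\xi)=e^{|\xi|^2/2}\Tr[XD(\xi)]$, where $D$ is the displacement
operator. For a signed measure $\nu$ of total variation $\|\nu\|$, write
$\hat\nu(\xi)=\int e^{\alpha^\dagger\xi-\xi^\dagger\alpha}d\nu(\alpha)$.
A state is classical exactly when $\chi=\hat\nu$ for a probability measure
$\nu$. Thermal light has $\chi=e^{-\xi^\dagger Z\xi}$ with $Z\ge0$, and one
photon in the mode $u$ has $\chi=1-|u^\dagger\xi|^2$. Matrix inequalities refer
to the positive semidefinite order. We use three standard facts.

(F1) If $Z\ge0$ and $TT^\dagger\le I+Z$, then
$\chi\mapsto e^{-\xi^\dagger Z\xi}\chi(T^\dagger\xi)$ is a quantum channel
\cite{HW}. It describes a general phase-insensitive linear medium. It
preserves classicality and does not increase the trace norm of a Hermitian
operator.

(F2) Multiplying $\chi_X$ by $\hat\nu$ averages displacements of $X$ with
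weight $\nu$. This multiplies the trace norm by at most $\|\nu\|$.

(F3) For any state $\sigma$, the function $e^{-|\xi|^2}\chi_\sigma(\xi)$ is the
transform of a probability density, the Husimi function of $\sigma$.

Event $j=1,\dots,J$ prepares finitely many input modes in a state $\rho_j$
with characteristic function $\chi_j$. The events are independent. They are
also phase invariant, meaning that $\rho_j$ commutes with its total photon
number $\hat n_j$. Let $(\gamma_j)_{kl}=\langle a_l^\dagger a_k\rangle$ be the
coherency matrix of $\rho_j$, and let
$f_j=\langle\hat n_j(\hat n_j-1)\rangle<\infty$. After linear propagation the
observed state $\rho$ has
\begin{equation}\label{model}
\chi_\rho(\xi)=e^{-\xi^\dagger B\xi}\prod_{j=1}^J\chi_j(T_j^\dagger\xi).
\end{equation}
The matrix $T_j$ carries the amplitudes of event $j$ to the detector, including
absorption, gain and diffraction. The matrix $B\ge0$ is thermal noise, and it
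may vanish. Define
\begin{equation}
A_j=T_jT_j^\dagger,\qquad C=B+\sum_jT_j\gamma_jT_j^\dagger .
\end{equation}
Here $C$ is the observed coherency matrix. We discard empty modes, so that $C$
and the $\gamma_j$ are invertible.

Let $w\ge1$, $0<\tau<1$ and $K>0$ be numbers such that
\begin{gather}
\sum_jf_jA_j\le wC,\qquad \sum_jA_j\le\tau I,\label{h1}\\
A_j\le\frac{C}{wK},\qquad A_j\le\frac{\tau}{K}I
\quad\text{for all }j.\label{h2}
\end{gather}
Our main result is that these conditions imply
\begin{equation}\label{main}
\begin{gathered}
\Delta(\rho)\le5000\,RMJ\exp\left(-\frac{K}{50000\,R}\right),\\
R=\left\lceil\frac{6400\,w\tau}{1-\tau}\right\rceil .
\end{gathered}
\end{equation}
The constants have not been optimized.

The number $\tau$ bounds the combined transmission. If $C\ge\bar nI$ and
$A_j\le\eta I$, one may take
\begin{equation}\label{K}
K=\min(\bar n/w,\tau)/\eta .
\end{equation}
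The number $w$ measures the size of an event. Any $w\ge1$ with
$f_jI\le w\gamma_j$ for all $j$ will do. Thus $w=\max(1,N-1)$ for the Fock state
$\ket N$, and $w=4$ for a polarization Bell pair.

In \cite{BCCK}, a photon that crosses a layer of gain
$\mathcal G=e^{n_a\sigma_0L}$ becomes $\ket N$ with probability
\begin{equation}\label{geom}
P(N)=\mathcal G^{-1}(1-\mathcal G^{-1})^{N-1}.
\end{equation}
Here $n_a$ is the density of excited ions, $\sigma_0$ the stimulated emission
cross section and $L$ the thickness. This state has $\gamma_j=\mathcal G$ and
$f_j=2\mathcal G(\mathcal G-1)$, so $w=1$ whenever $\mathcal G\le3/2$. If
also $\bar n\le\tau=10^{-4}$, then $R=1$ and Eq.~\eqref{main} becomes
Eq.~\eqref{simple}. One can instead take single photons as the events, and put
the gain in $T_j$ and its spontaneous emission in $B$. The bound covers both
descriptions.

\section{Thermal noise from single photons}
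\label{sec:single}

The derivation rests on the following picture. After strong attenuation, most
surviving photons have lost their partners. Many such single photons
together act as a classical field that contains thermal noise. By (F3), this
noise makes the few surviving groups classical. In this section we establish
the statement about single photons with exponential accuracy.

\emph{One photon.} Put $x=|\zeta|^2$ for $\zeta\in\mathbb C$, and $p=5/192$. We
construct positive measures $\nu_k$ and signed measures $\epsilon_k$ on
$\mathbb C$ such that, for every integer $k_*\ge12$,
\begin{equation}\label{expand}
\begin{split}
1-x={}&(1-p)e^{-3x/4}+\sum_{k=12}^{k_*}e^{kx}\hat\nu_k(\zeta)\\
&+e^{k_*x}\hat\epsilon_{k_*}(\zeta),
\end{split}
\end{equation}
with
\begin{equation}\label{tails}
\|\epsilon_k\|\le1.03\,e^{-k/6},\quad
\mu_k\equiv\int d\epsilon_k\le0.05\,e^{-k/6}.
\end{equation}
In words, a photon usually supplies $3/4$ of a unit of thermal noise, and only
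rarely consumes $k$ units.

The Gaussian $G_s(\alpha)=e^{-|\alpha|^2/s}/(\pi s)$ has transform $e^{-sx}$ and
solves the heat equation $\partial_sG=\partial_\alpha\partial_{\bar\alpha}G$.
For $s\ge12$ consider the solution
\begin{equation}
\begin{split}
U_s&=(1+\partial_s)G_s-1.03\,G_{s+3/4}\\
&=[Q_s(z)-1.03]\,G_{s+3/4}.
\end{split}
\end{equation}
Here $z=3|\alpha|^2/[4s(s+3/4)]$, and direct calculation gives
\begin{equation}
Q_s(z)=\left[1+\frac{4z}3+\frac{2z-1/4}{s}+\frac{3(z-1)}{4s^2}\right]e^{-z}.
\end{equation}
This function has four properties:

(i) For $z\le1/8$, we have $Q_s\le\frac76e^{-1/8}<1.03$.

(ii) At $z=1/4$, we have $Q_s\ge\frac43e^{-1/4}>1.03$.

(iii) For all $z\ge0$, we have $0\le Q_s\le(1+1.51z)e^{-z}<1.08$.

(iv) For $z\le1/4$, we have $Q_{12}\ge1-p$. This follows from
$Q_{12}(0)=1-p$, property (ii) and the concavity of $\ln Q_{12}$.

Let $h_s=\max(-U_s,0)$ for $z\le1/4$, and $h_s=0$ elsewhere. By (ii), $h_s$ is
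continuous. Define the densities
\begin{align}
\epsilon_k&=U_k+h_k,\nonumber\\
\nu_{12}&=(p+0.03)\,G_{12+3/4}-h_{12},\\
\nu_k&=h_{k-1}*G_1-h_k\qquad(k\ge13),\nonumber
\end{align}
where $*$ is convolution. Since $e^{sx}\hat U_s=1-x-1.03e^{-3x/4}$ and the terms
containing $\hat h_k$ telescope, Eq.~\eqref{expand} holds.

By (i), $\epsilon_k$ vanishes for $z\le1/8$. By (iii), it lies between
$-1.03\,G_{k+3/4}$ and $0.05\,G_{k+3/4}$. The region $z>1/8$ has weight
$e^{-k/6}$ under $G_{k+3/4}$, which proves Eq.~\eqref{tails}.

Property (iv) gives $\nu_{12}\ge0$. For $k\ge13$, the function
$h_{k-1}*G_{s-k+1}+U_s$ solves the heat equation in the bounded region
$k-1<s\le k$, $z<1/4$, and is continuous on its closure. It is nonnegative at
$s=k-1$ by the definition of $h$, and at $z=1/4$ by (ii). By the minimum
principle it is nonnegative at $s=k$. Thus $h_{k-1}*G_1\ge-U_k$ for $z\le1/4$.
Since also $h_{k-1}*G_1\ge0$ everywhere, $\nu_k\ge0$. Finally, setting $\zeta=0$
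in Eq.~\eqref{expand} gives
\begin{equation}\label{masses}
\|\nu_{12}\|=p-\mu_{12},\quad\|\nu_k\|=\mu_{k-1}-\mu_k\quad(k\ge13).
\end{equation}

We need a second identity, which always supplies noise at a small cost in
trace norm. With $y=1/100$, let
\begin{equation}
X=\sum_{n\ge0}\frac{(-y)^n(1-n-2y)}{(1-y)^{n+2}}\ket n\!\bra n .
\end{equation}
The state $\ket n$ has $\chi=L_n(x)$, so the Laguerre generating function gives
$\chi_X=(1-yx)e^{yx}$. In particular $\Tr X=1$. The negative entries are those
with even $n\ge2$, and their moduli sum to less than $1.1\times10^{-4}$. Hence
\begin{equation}\label{fallback}
1-x=e^{-x}\chi_X(10\zeta),\qquad\|X\|_1\le e^{0.00025}.
\end{equation}

\emph{Many photons.} Let $\sigma$ be any state, $B_0\ge0$, and
$v_1,\dots,v_m\in\mathbb C^M$ nonzero vectors. Consider
\begin{equation}\label{core}
\chi_\omega(\xi)=e^{-\xi^\dagger B_0\xi}\chi_\sigma(V^\dagger\xi)
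\prod_{i=1}^m\bigl(1-|v_i^\dagger\xi|^2\bigr).
\end{equation}
Suppose that $C_0=B_0+\sum_iv_iv_i^\dagger$ is invertible and that, for some
$\Lambda>0$,
\begin{equation}\label{corehyp}
\begin{gathered}
v_i^\dagger C_0^{-1}v_i\le1/\Lambda,\qquad VV^\dagger\le C_0/16,\\
100\sum_iv_iv_i^\dagger+VV^\dagger\le I .
\end{gathered}
\end{equation}
By (F1), $\omega$ is a state. We show that
\begin{equation}\label{corebound}
\Delta(\omega)\le2000\,(m+1)M\,e^{-\Lambda/768}.
\end{equation}

We expand the factors of Eq.~\eqref{core} in order, using either
Eq.~\eqref{expand} or Eq.~\eqref{fallback} with $\zeta=v_i^\dagger\xi$. This
produces a finite tree of terms. A term at depth $i$ contains a Gaussian factor
$e^{-\xi^\dagger Z_i\xi}$, where $Z_0=B_0$ and
$Z_i=Z_{i-1}+\theta v_iv_i^\dagger$. Each branch is given a weight, and some are
called marked:
\begin{center}
\begin{tabular}{cccc}
\hline
identity & $\theta$ & weight & marked\\
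\hline
\eqref{expand} & $3/4$ & $1-p$ & no\\
\eqref{expand} & $-k$ & $\|\nu_k\|$ & no\\
\eqref{expand} & $-k_*$ & $\|\epsilon_{k_*}\|$ & yes\\
\eqref{fallback} & $1$ & $\|X\|_1$ & yes\\
\hline
\end{tabular}
\end{center}
The expansion is an identity between functions, so the intermediate $Z_i$ need
not be positive.

Building a positive decomposition one factor at a time is similar in spirit to
the separability proof of \cite{BLMT}. To choose between the two identities we
use a trace exponential, as in the method of Ahlswede and Winter \cite{AW}.
With $\lambda=\Lambda/48$, put
\begin{equation}
\begin{gathered}
Y_i=C_0^{-1/2}\Bigl(Z_i+\tfrac18\sum_{l>i}v_lv_l^\dagger\Bigr)C_0^{-1/2},\\
H_i=(m+1)\,e^{\lambda(I/16-Y_i)},\qquad\Phi_i=\Tr H_i .
\end{gathered}
\end{equation}
Since $Y_0\ge I/8$, we have $\Phi_0\le(m+1)Me^{-\Lambda/768}$. We may assume
$\Phi_0\le1/2000$, because otherwise Eq.~\eqref{corebound} is trivial.

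At a node of depth $i-1$, let $u=C_0^{-1/2}v_i$ and
$q=\lambda u^\dagger H_{i-1}u>0$. Then $\ell\equiv\lambda|u|^2\le1/48$ and
$Y_i=Y_{i-1}+(\theta-\frac18)uu^\dagger$. The Golden--Thompson inequality
$\Tr e^{E+F}\le\Tr e^Ee^F$ for Hermitian $E,F$ \cite{GT} gives
\begin{equation}\label{GT}
\Phi_i-\Phi_{i-1}\le q\,\frac{e^{\ell(1/8-\theta)}-1}{\ell}
\le q\,\varphi(\tfrac18-\theta),
\end{equation}
where $\varphi(s)=48(e^{s/48}-1)$. The last step holds because
$(e^{\ell s}-1)/\ell$ is nondecreasing in $\ell$ for either sign of $s$.

Set $\kappa=6\times10^{-4}$. We choose the branches so that $\Phi$ rises by at
most $0.28$ along each, and so that
\begin{equation}\label{step}
\sum_{\rm branches}({\rm weight})\,
e^{\kappa[{\rm marked}]}\,e^{\Phi_i-\Phi_{i-1}}\le1,
\end{equation}
where $[{\rm marked}]$ is 1 on a marked branch and 0 otherwise.

If $q>10^{-3}$, use Eq.~\eqref{fallback}. Since $\varphi(-7/8)<-0.86$, the
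potential falls by more than $8.6\times10^{-4}$. This exceeds
$\kappa+0.00025$, so Eq.~\eqref{step} holds.

If $q\le10^{-3}$, use Eq.~\eqref{expand} with $k_*=\lceil12\ln(1/q)\rceil$.
Write $\varphi_k=\varphi(k+1/8)$. Then
\begin{equation}
\|\epsilon_{k_*}\|\le1.03\,q^2,\quad
q\varphi_{k_*}\le48\,e^{3/128}q^{3/4}<0.28,
\end{equation}
which bounds the rise of $\Phi$. Summation by parts with Eq.~\eqref{masses}
gives
\begin{align}
\sum_{k=12}^{k_*}\|\nu_k\|\varphi_k
&=p\varphi_{12}+\sum_{k=12}^{k_*-1}\mu_k(\varphi_{k+1}-\varphi_k)
-\mu_{k_*}\varphi_{k_*}\nonumber\\
&\le0.360+0.066+0.001<0.43 .
\end{align}
For the middle term we used Eq.~\eqref{tails} and
$0\le\varphi_{k+1}-\varphi_k\le e^{(k+9/8)/48}$, and summed a geometric series.

Now $e^s\le1+1.16s$ on $[0,0.28]$, so the $\nu_k$ branches contribute at most
$p+1.03q^2+0.5q$ to Eq.~\eqref{step}. Since $\varphi(-5/8)<-0.62$, the branch
$\theta=3/4$ contributes at most $1-p-0.6q$. The marked branch contributes at
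most $1.4q^2$. The total is at most $1-0.1q+2.5q^2<1$, as required.

At every leaf $\Phi_m\le\Phi_0+0.28m<m+1$. Hence $Y_m>I/16$, so that
\begin{equation}\label{leaf}
Z_m\ge C_0/16\ge VV^\dagger .
\end{equation}
The term at the leaf has the form
\begin{equation}
\hat\nu(\xi)\,e^{-\xi^\dagger Z_m\xi}\chi_\sigma(V^\dagger\xi)
\prod_{i\in\mathcal F}\chi_X(10v_i^\dagger\xi),
\end{equation}
where $\mathcal F$ lists the steps that used Eq.~\eqref{fallback}. The measure
$\nu$ collects the factors $1-p$ and the measures from the other steps. By
(F1), (F2) and the last condition in Eq.~\eqref{corehyp}, this term represents
a Hermitian operator of trace norm at most $W$, the product of the weights
along the path. If the path has no mark, $\mathcal F$ is empty and $\nu$ is
positive with mass $W$. By Eq.~\eqref{leaf} and (F3), the operator is then $W$
times a classical state.

Let $W_0$ and $W_1$ be the total weights of the paths without and with a mark.
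We have shown that $\omega=W_0\rho_{\rm cl}+E$ with $\|E\|_1\le W_1$. Taking the
trace gives $|1-W_0|\le W_1$, and so $\Delta(\omega)\le W_1$. Iterating
Eq.~\eqref{step} and using $\Phi_m\ge0$ gives $W_0+e^\kappa W_1\le e^{\Phi_0}$.
Therefore
\begin{equation}
W_1\le\frac{e^{\Phi_0}-1}{e^\kappa-1}\le2000\,\Phi_0 ,
\end{equation}
which proves Eq.~\eqref{corebound}.

\section{Classicality of superposed N-identical photons states}

We now derive Eq.~\eqref{main} for general events. Put $t=1/(32w)$ and
$V_j=T_j/\sqrt t$. Let $\sigma_j$ be $\rho_j$ after a pure loss of transmission
$t$, so that $\chi_j(T_j^\dagger\xi)=\chi_{\sigma_j}(V_j^\dagger\xi)$. The state
$\sigma_j$ commutes with its photon number. It is therefore a mixture of the
vacuum, pure one-photon states, and one state with at least two photons.

For each event, independently, draw one component of this mixture. If it is a
photon in the mode $u$, put $v_j=V_ju$ and $S_j=v_jv_j^\dagger$. If it is the
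multiphoton component, put $P_j=V_jV_j^\dagger$. In all other cases $S_j$ and
$P_j$ are zero. By Eq.~\eqref{h2},
\begin{equation}\label{size}
0\le S_j,P_j\le A_j/t\le32\,C/K .
\end{equation}

The state $\sigma_j$ has coherency matrix $t\gamma_j$ and second factorial
moment $t^2f_j$. So its multiphoton component has probability at most
$t^2f_j/2$. That component contributes to $t\gamma_j$ a positive matrix of
trace at most $t^2f_j$, since $n\le n(n-1)$ for $n\ge2$. The rest of $t\gamma_j$
comes from single photons. Writing $\mathbb E$ for the average over the draws
and using Eq.~\eqref{h1},
\begin{equation}\label{means}
\begin{gathered}
B+\sum_j\mathbb ES_j\ge C-t\sum_jf_jA_j\ge\tfrac{31}{32}C,\\
\sum_j\mathbb EP_j\le\frac t2\sum_jf_jA_j\le\tfrac1{64}C .
\end{gathered}
\end{equation}

Also assign each event, independently and uniformly, to one of $R$ groups
$\mathcal J_1,\dots,\mathcal J_R$. For each $r$ we would like to have
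\begin{gather}
\sum_{j\in\mathcal J_r}A_j\le\frac{2\tau}RI,\label{g1}\\
\frac BR+\sum_{j\in\mathcal J_r}S_j\ge\frac C{2R},\qquad
\sum_{j\in\mathcal J_r}P_j\le\frac C{32R}.\label{g2}
\end{gather}

We use the matrix Chernoff bounds \cite{Tropp}. Let $S$ be a sum of independent
random $M\times M$ matrices, each between $0$ and $\beta I$. If
$\mathbb ES\ge\mu I$ and $0<\varepsilon<1$, then $S\ge(1-\varepsilon)\mu I$ fails
with probability at most $Me^{-\varepsilon^2\mu/(2\beta)}$. If
$\mathbb ES\le\mu I$, then $S\le2\mu I$ fails with probability at most
$Me^{-\mu/(3\beta)}$.

For Eq.~\eqref{g1} take $\beta=\tau/K$ and $\mu=\tau/R$. For Eq.~\eqref{g2},
conjugate by $C^{-1/2}$, take $\beta=32/K$, and split $B/R$ into small
deterministic summands. The first inequality then has $\mu=31/(32R)$ and
$\varepsilon=15/31$, and the second has $\mu=1/(64R)$. Each of the three
inequalities fails with probability at most $Me^{-K/(6144R)}$.

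Fix an assignment for which Eq.~\eqref{g1} holds for every $r$, and let
$\delta=1-\tau$. Define $\omega_r$ by
\begin{equation}
\chi_{\omega_r}(\sqrt\delta\,\xi)=e^{-\xi^\dagger B\xi/R}
\prod_{j\in\mathcal J_r}\chi_j(T_j^\dagger\xi).
\end{equation}
The choice of $R$ ensures that
\begin{equation}\label{thin}
\frac1\delta\sum_{j\in\mathcal J_r}V_jV_j^\dagger
\le\frac{64w\tau}{R\delta}I\le\frac I{100}.
\end{equation}
Thus $\omega_r$ is a state, and it is the average over the draws of states of
the form \eqref{core}. In these, $B_0=B/(R\delta)$ and the vectors are the
nonzero $v_j/\sqrt\delta$. The state $\sigma$ is the product of the multiphoton
components, and $VV^\dagger=\sum_{j\in\mathcal J_r}P_j/\delta$. When
Eq.~\eqref{g2} holds, Eqs.~\eqref{size} and \eqref{thin} give all of
Eq.~\eqref{corehyp} with $\Lambda=K/(64R)$. So Eq.~\eqref{corebound} applies to
such draws, with $m\le J$.

The full field has $\chi_\rho(\xi)=\prod_r\chi_{\omega_r}(\sqrt\delta\,\xi)$.
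Replace $\omega_1,\dots,\omega_R$ in turn by classical states. At step $r$, the
state $\omega_r$ enters through the matrix $\sqrt\delta\,I$ and the events of
later groups enter through their $T_j$. This is a channel by (F1), since
$\delta I+\sum_jA_j\le I$. The groups already replaced add only a random
displacement. No replacement error is therefore magnified, and
$\Delta(\rho)\le\sum_r\Delta(\omega_r)$.

Finally average over assignments and draws. Use convexity, and use
$\Delta\le1$ whenever Eq.~\eqref{g1} or \eqref{g2} fails. This gives
\begin{equation}
\Delta(\rho)\le RM\,[3+2000(J+1)]\,e^{-K/(49152R)},
\end{equation}
which implies Eq.~\eqref{main}.

As an example, take $n$ copies of one phase-invariant state with $f<\infty$,
and let $\gamma_{\min}$ be the least eigenvalue of its coherency matrix. With
$B=0$ and $T_j=\sqrt{\tau/n}\,I$, this is the setting of the quantum central
limit theorem followed by a fixed loss. We may take
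$w=\max(1,f/\gamma_{\min})$ and $K=n\min(1,\gamma_{\min}/w)$. The state thus
approaches the classical set exponentially fast in $n$, however small the loss.

\section{Rate estimation}

We first count identical pairs at the detector. Let $b$ be the mode given by a
unit vector $u$, and let $\bar n_u=u^\dagger Cu$. Denote by $n_j$ and $F_j$ the
first and second factorial moments that event $j$ alone would produce in this
mode. Expanding Eq.~\eqref{model} to fourth order gives
\begin{equation}
\langle b^{\dagger2}b^2\rangle=2\bar n_u^2+\sum_j(F_j-2n_j^2).
\end{equation}
With $\eta_j=u^\dagger A_ju\le\bar n_u/(wK)$, we have $F_j\le f_j\eta_j^2$. So
Eq.~\eqref{h1} gives $\sum_jF_j\le\bar n_u^2/K$. Positivity of the number
variance at the source gives $n_j^2\le F_j+\eta_jn_j$. Hence
\begin{equation}\label{pairs}
\bigl|\langle b^{\dagger2}b^2\rangle-2\bar n_u^2\bigr|\le3\bar n_u^2/K .
\end{equation}
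For large $K$ a mode therefore holds $\bar n_u^2$ identical pairs on average,
whatever the emission mechanism. This is Hanbury Brown--Twiss bunching
\cite{HBT}.

The numbers that follow are order-of-magnitude estimates. For the Fe XIV line
at $\lambda_0=530.3$ nm we take from \cite{BCCK} a flux of $2.4\times10^{12}$
photons per second, read as the total through an area
$\mathcal A=1\,{\rm m}^2$. We adopt a solid angle $\Omega=10^{-4}$ sr, slightly
more than the solar disk, and a width of $0.1$ nm, or
$\delta\nu\simeq1.1\times10^{11}$ Hz. Modes then arrive at the rate
\begin{equation}
\dot M=2\mathcal A\,\Omega\,\delta\nu/\lambda_0^2
\simeq8\times10^{19}\ {\rm s}^{-1},
\end{equation}
with mean occupation $3\times10^{-8}$. Equation~\eqref{pairs} gives about
$8\times10^4$ identical pairs per second, and uneven brightness only raises this
figure. It is some 500 times the estimate of \cite{BCCK}, which counts only
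pairs made by stimulated emission and uses deliberately low densities.

We turn to the distance $\Delta$. The parameters of \cite{BCCK} give
$\mathcal G-1\simeq6\times10^{-11}$, so $w=1$. The seed photon leaves its ion in
a dipole wave, and the stimulated photons of Eq.~\eqref{geom} join that same
mode. At the distance $d=1$ AU, we may therefore take
\begin{equation}
\eta=6\times10^{-24}>\frac32\,\frac{\mathcal A}{4\pi d^2}.
\end{equation}
For modes within the line and the emitting region we take $C\ge10^{-8}I$.
Every event contains at least one photon, so $\sum_jA_j\le C-B$, and
$\tau=10^{-4}$ is a generous upper bound. Then $R=1$, and Eq.~\eqref{K} allows
$K=10^{15}$.

The corona emits about $7\times10^{35}$ line photons per second. Even an
observation lasting $10^{10}$ years has $5000MJ<10^{95}$, and so
\begin{equation}\label{green}
\Delta^{530.3}\le10^{95}\,e^{-2\times10^{10}}<e^{-10^{10}} .
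\end{equation}
The bound stays below $e^{-100}$ as long as $K/R\ge2\times10^7$. There are thus
seven orders of magnitude to spare for fainter modes, beaming or larger
apertures.

For the Fe XII line at 19.664 nm we read the intensity used in \cite{BCCK}
conservatively, as a radiance
$I_\lambda=600$ erg\,cm$^{-2}$\,s$^{-1}$\,\AA$^{-1}$\,sr$^{-1}$. Then
$\bar n=I_\lambda\lambda_0^5/(2hc^2)\simeq1.5\times10^{-13}$. This allows
$K=10^{10}$ and gives $\Delta^{19.664}<e^{-10^5}$ over the same time. For the
1.5 nm line, where \cite{BCCK} finds essentially no pairs, a similar estimate
gives only $K\sim10^6$. Our constants are too weak for a conclusion there.

\section{Decoherence}

Our argument does not need any scattering on the way to the detector, and it
is consistent with the long mean free paths found in \cite{Berera,BCCK}. The
nonclassicality is lost because the detector samples a tiny part of each wave
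while very many waves overlap in each mode.

Linear propagation effects, such as absorption, Faraday rotation and
birefringence, only change $T_j$ and $B$. By (F1), any further linear medium or
instrument cannot increase $\Delta$. Large gain can be treated in this way too.
If $\sum_jA_j\le\tau(I+B)$, the propagation is a pure loss with matrices
$(I+B)^{-1/2}T_j$ followed by an amplifier, and Eq.~\eqref{main} can be applied
to the first stage.

Fluctuations of the plasma correlate the events classically. By convexity, it
suffices that the events be independent for each fixed history of the plasma.
If Eqs.~\eqref{h1} and \eqref{h2} fail for some histories, the probability of
those histories is added to the bound.

Distance does not help. For an unresolved star observed in one spatial mode,
the stellar part of $C$ and all the $A_j$ scale as $\mathcal A/d^2$. Then $K$
is independent of the distance, and is of the order of the number of photons
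that the source emits in one coherence time.

The essential assumptions are independence, phase invariance and linear
propagation. Saturated masers, superradiance and phase-matched nonlinear
processes can violate them, and we make no claim about such sources.

\section{Measurements}

Consider any experiment on the collected light, including joint measurements
on all modes, quantum memories and nonclassical auxiliary states. Suppose that
it reports nonclassical light with probability at most $p_0$ for every
classical input. For the input $\rho$ it then does so with probability at most
$p_0+\Delta(\rho)$.

This covers the counting and Hong--Ou--Mandel \cite{HOM} tests suggested in
\cite{BCCK}. It also covers tests of entanglement between modes, since
classical states are separable. There is no conflict with the interference of
sunlight and a quantum dot observed in \cite{Deng}, where the dot supplies a
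nonclassical state.

It remains to check that the exponential order in Eq.~\eqref{main} is the true
one. Fix $0<\tau<1$ and send $K$ single photons into one mode, with
$T_j=\sqrt{\tau/K}$ and $B=0$. Equations~\eqref{h1} and \eqref{h2} hold with
$w=1$, and the output $\rho^{(K)}$ has
\begin{equation}
\chi(\xi)=(1-\tau|\xi|^2/K)^K .
\end{equation}
At fixed $\xi\ne0$ this differs from $e^{-\tau|\xi|^2}$ at order $1/K$. So
comparison with the thermal limit could never give an exponential bound.

The output never holds more than $K$ photons. From the top coefficient of
$\chi$, it holds exactly $K$ with probability
$\pi_K=K!\,(\tau/K)^K\ge(\tau/e)^K$. A classical photon distribution $p_n$ is a
mixture of Poisson distributions, so the Cauchy--Schwarz inequality gives
\begin{equation}
p_K^2\le\frac{K+1}K\,p_{K-1}p_{K+1}\le2p_{K+1},
\end{equation}
which is Klyshko's condition \cite{Klyshko}. A classical state at distance less
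than $\pi_K^2/4$ would have $p_K>3\pi_K/4$ and $p_{K+1}<\pi_K^2/4$, in
contradiction with this. Therefore
\begin{equation}\label{sharp}
\tfrac14(\tau/e)^{2K}\le\Delta(\rho^{(K)})\le5000RK\,e^{-K/(50000R)},
\end{equation}
where $R$ depends only on $\tau$. The exponent is thus linear in $K$ at every
fixed loss.

Some growth with the number of modes is also unavoidable. Write
$\Delta_K=\Delta(\rho^{(K)})$. By the separation theorem for convex sets, there
is an operator $0\le E\le I$ with
$\Tr E\rho^{(K)}\ge\bra\alpha E\ket\alpha+\Delta_K$ for all coherent states
$\ket\alpha$. Measure $E$ on each of $M$ modes, and compare the success
fraction with $\Tr E\rho^{(K)}-\Delta_K/2$. The outcomes are independent both
for $M$ copies of $\rho^{(K)}$ and for any multimode coherent state. Hoeffding's
inequality, averaged over coherent states, then gives
\begin{equation}
\Delta\bigl((\rho^{(K)})^{\otimes M}\bigr)\ge1-2e^{-M\Delta_K^2/2}.
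\end{equation}
These $M$ copies obey Eq.~\eqref{main} with the same $K$ and with $J=MK$. For
this source, $e^{\Theta(K)}$ modes are therefore both necessary and sufficient
to certify nonclassical light.

\section{Conclusion}

We have shown that light from independent, phase-invariant emission events is
exponentially close to a classical state after any fixed loss. The bound holds
jointly for all observed modes, needs only a second moment of the emitted
photon number, and has the optimal order in $K$. The best constants and the
lossless case $\tau=1$ remain open.

For the solar corona, identical photons arrive more often than was estimated
before. In the optical and ultraviolet lines considered, however, independent
stimulated emission events cannot give a signal that any measurement with a
detector of realistic size could distinguish from classical light. A search
for nonclassical astrophysical light should turn to sources with modest $K$,
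such as very dilute high-energy or strongly beamed emission, or to collective
emission that violates the assumptions made here.

\begin{thebibliography}{99}
\bibitem{Berera} A. Berera, Phys. Rev. D \textbf{102}, 063005 (2020).
\bibitem{BCCK} A. Berera, J. Calder\'on-Figueroa, L. Chen, and T. W. Kephart,
Astrophysically sourced quantum coherent photonic signals, arXiv:2306.06676.
\bibitem{Dravins} D. Dravins, Photonic astronomy and quantum optics,
arXiv:astro-ph/0701220.
\bibitem{Kaiser} R. Kaiser et al., ESO white paper on intensity
interferometry, arXiv:2602.12717.
\bibitem{Glauber} R. J. Glauber, Phys. Rev. \textbf{131}, 2766 (1963);
E. C. G. Sudarshan, Phys. Rev. Lett. \textbf{10}, 277 (1963).
\bibitem{Hillery} M. Hillery, Phys. Rev. A \textbf{35}, 725 (1987);
R. Nair, Nonclassical distance in multimode bosonic systems,
arXiv:1701.07688.
\bibitem{CH} C. D. Cushen and R. L. Hudson, J. Appl. Probab. \textbf{8}, 454
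(1971).
\bibitem{Becker} S. Becker, N. Datta, L. Lami, and C. Rouz\'e, Convergence
rates for the quantum central limit theorem, arXiv:1912.06129.
\bibitem{Beigi} S. Beigi, M. M. Goodarzi, and H. Mehrabi, Optimal convergence
rates in trace distance and relative entropy for the quantum central limit
theorem, arXiv:2410.21998.
\bibitem{Bojer} M. Bojer, A. Cidrim, R. Bachelard, and J. von Zanthier,
Deviations from thermal light statistics in ensembles of independent
two-level emitters, arXiv:2604.05823.
\bibitem{GRS} R. Garc\'ia-Patr\'on, J. J. Renema, and V. Shchesnovich,
Simulating boson sampling in lossy architectures, arXiv:1712.10037.
\bibitem{Bao} Y. Bao, D. Y. Cheong, N. L. Rodd, J. Takach, L.-T. Wang, and
K. Zhou, Suppressed quantum effects of weakly coupled waves,
arXiv:2607.27313.
\bibitem{Lee} C. T. Lee, Phys. Rev. A \textbf{44}, R2775 (1991);
H. P. Yuen and R. Nair, arXiv:0905.0855;
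K. K. Sabapathy, arXiv:1506.06706.
\bibitem{Lachman} L. Lachman, L. Slodi\v{c}ka, and R. Filip, Nonclassical
light from a large number of independent single-photon emitters,
arXiv:1605.08555.
\bibitem{HW} A. S. Holevo and R. F. Werner, Phys. Rev. A \textbf{63}, 032312
(2001).
\bibitem{BLMT} A. Bakshi, A. Liu, A. Moitra, and E. Tang, High-temperature
Gibbs states are unentangled and efficiently preparable, arXiv:2403.16850.
\bibitem{AW} R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory \textbf{48},
569 (2002).
\bibitem{GT} S. Golden, Phys. Rev. \textbf{137}, B1127 (1965);
C. J. Thompson, J. Math. Phys. \textbf{6}, 1812 (1965).
\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
\bibitem{HBT} R. Hanbury Brown and R. Q. Twiss, Nature \textbf{177}, 27 (1956).
\bibitem{HOM} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett.
\textbf{59}, 2044 (1987).
\bibitem{Deng} Y.-H. Deng et al., Phys. Rev. Lett. \textbf{123}, 080401 (2019).
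\bibitem{Klyshko} D. N. Klyshko, Phys. Lett. A \textbf{213}, 7 (1996).
\end{thebibliography}

\end{document}
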